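# Exact asymptotics of U-statistics of the branching Ornstein–Uhlenbeck process, with finite or infinite offspring variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a supercritical branching Ornstein–Uhlenbeck process whose offspring law lies in the domain of attraction of a stable law of index $\alpha\in(1,2]$. For every nonzero symmetric kernel of $n$ variables in Gaussian $L^p$, $p>n\max(2,d)$, we find the exact order of its U-statistic. We identify the limit and prove that it has a density on survival. The theorem of Adamczak and Miłoś covers binary branching and continuous kernels, and in two of its three regimes its limit vanishes on a subspace of finite codimension. Our result also confirms the infinite-variance extension predicted by Marks and Miłoś.

## 1. Introduction

One particle starts at $x_0\in\mathbb R^d$. Particles move independently according to $dx=-x\,dt+\sqrt2\,dB$. Each dies at rate $\beta$ and is replaced, at its position, by an independent number $\xi$ of children, where $1<\mathbb E\xi<\infty$. Put $\lambda=\beta(\mathbb E\xi-1)$. Other drift and diffusion constants reduce to these by rescaling. In the notation of [1], our $\lambda$ is $\lambda_p/\mu$.

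Let $X_t(1),\dots,X_t(N_t)$ be the positions at time $t$, let $(\mathcal F_t)$ be the filtration of the system, and set

$$\langle X_t,h\rangle=\sum_i h(X_t(i)),\qquad U_t(f)=\sum_{i_1,\dots,i_n\text{ distinct}}f(X_t(i_1),\dots,X_t(i_n)).$$

The invariant law of the motion is the standard Gaussian measure $\varphi$. All $L^p$ norms refer to powers of $\varphi$. Given the genealogy, the positions at a fixed time $t>0$ form a nondegenerate Gaussian vector, so $U_t(f)$ is well defined for $f\in L^p$.

### Previous results

Adamczak and Miłoś [1] treat $\xi\in\{0,2\}$ and continuous kernels of polynomial growth. For canonical kernels, meaning those centred in each variable, they prove limit theorems with normalisations $N_t^{n/2}$, $(tN_t)^{n/2}$ and $e^{n(\lambda-1)t}$ when $\lambda<2$, $\lambda=2$ and $\lambda>2$. For $\lambda\ge2$ their limit depends on only finitely many Hermite coefficients of $f$. If these vanish, the order of $U_t(f)$ is left undetermined. To my knowledge, [1] is still the best result for $n\ge2$.

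Later work concerns linear statistics, that is, $n=1$.

- Ren, Song and Zhang [3] extend the central limit theorem of [2] to finite-variance offspring and general symmetric motions, with nondegenerate Gaussian limits. For further developments see [6, 7, 8].
- Marks and Miłoś [4] obtain stable limits for the particular generating function $ms-(m-1)+(m-1)(1-s)^\alpha$. Of the results of [1] they write: "We think that analogous results hold for the infinite variance case."
- Ren, Song, Sun and Zhao [5] prove stable limit theorems for super Ornstein–Uhlenbeck processes.

### What is new

Theorem 1 improves [1] in three ways, for every $n$.

1. It allows every offspring law in a stable domain of attraction with $\alpha\in(1,2]$. In particular, a second moment suffices for the results of [1], whatever $n$ is.
2. It gives the exact order for every nonzero kernel and every $\lambda$, and the limit always has a density on survival.
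3. Kernels may be discontinuous or singular. All measurable kernels of polynomial growth are included, as is $\log|x-y|$.

We follow [1] in approximating kernels by tensor products, and [3, 4, 5] in splitting the Hermite spectrum at a threshold. The main new ingredients are a uniform bound that needs no high offspring moments (Section 4) and the absolute continuity results (Section 7).

## 2. Results

### The offspring law

Throughout, $\mathbb E[\xi^2;\xi\le z]$ is regularly varying with index $2-\alpha$, where $1<\alpha\le2$. This is the domain of attraction condition. Put

$$\psi(y)=\beta\,\mathbb E\big[e^{i(\xi-1)y}-1-i(\xi-1)y\big].$$

Choose a continuous decreasing bijection $G$ of $(0,\infty)$ with $G(1)=1$ that is asymptotic to a positive multiple of $z^{-2}\mathbb E[\xi^2;\xi\le z]$. By the classical theory [10, XVII.5], there is $c>0$ such that, locally uniformly in $y$ as $z\to\infty$,

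$$\frac{\psi(y/z)}{G(z)}\to\psi_*(y)=\begin{cases}-cy^2/2,&\alpha=2,\\ c\int_0^\infty(e^{ixy}-1-ixy)\,x^{-1-\alpha}dx,&\alpha<2.\end{cases}\tag{1}$$

Call the attraction *normal* if $\mathbb E\xi^2<\infty$, or if $\alpha<2$ and $\mathbb P(\xi>z)\sim Cz^{-\alpha}$. In that case we take $G(z)=z^{-\alpha}$. Let $\chi=\lim_{z\to\infty}z^{-2}/G(z)$. Thus $\chi=1$ if $\mathbb E\xi^2<\infty$, and $\chi=0$ otherwise.

### Scales

Let $h_k$, $k\in\mathbb N_0^d$, be the orthonormal Hermite polynomials. The semigroup $T$ of the motion satisfies $T_uh_k=e^{-|k|u}h_k$, where $|k|$ is the degree. Set

$$\theta=\lambda(1-1/\alpha),\qquad I_*=\int_0^\infty e^{\lambda s}G(e^{\lambda s/\alpha})\,ds.$$

Define $b(t)$ and $\gamma(t)$ by

$$e^{\lambda t}G(b(t))=1,\qquad \int_0^te^{\lambda s}G\big(\gamma(t)e^{\lambda s/\alpha}\big)\,ds=1.$$

Under normal attraction, $I_*=\infty$, $b(t)=e^{\lambda t/\alpha}$ and $\gamma(t)=t^{1/\alpha}$. There are three types of index.

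| Type of $k$ | Condition | Scale $a_k(t)$ |
|---|---|---|
| persistent | $\lvert k\rvert<\theta$, or $\lvert k\rvert=\theta$ and $I_*<\infty$ | $e^{(\lambda-\lvert k\rvert)t}$ |
| critical | $\lvert k\rvert=\theta$ and $I_*=\infty$ | $\gamma(t)e^{\lambda t/\alpha}$ |
| high | $\lvert k\rvert>\theta$ | $b(t)$ |

Persistent and critical indices are called *low*. Let $P$ be the orthogonal projection onto the finitely many low $h_k$, and let $Q=1-P$. Acting in any one variable, both are bounded on $L^p$ for $1<p<\infty$. A kernel is *high in a variable* if $P$, applied in that variable, annihilates it. It is *high* if this holds in every variable.

### Limit variables

For persistent $k$, the martingale $M_k(t)=e^{-(\lambda-|k|)t}\langle X_t,h_k\rangle$ converges a.s. to a limit $H_k$ (Section 5). Write $W=H_0$. Then $\mathbb EW=1$, and $\{W>0\}$ is a.s. the survival event [9, III.7].

For the other indices, define a family $(\zeta_k)$ independent of the system.

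- If $\alpha=2$, the $\zeta_k$ are independent centred Gaussians. The variance is $c+\chi\lambda$ for critical $k$ and $(c+2\chi|k|)/(2|k|-\lambda)$ for high $k$.
- If $\alpha<2$, let $\Pi$ be a Poisson measure on $[-1,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $du\,\varphi(dx)\,cz^{-1-\alpha}dz$, and let $\tilde\Pi$ be its compensated version. Put

$$\zeta_k=\int_{u<0}z\,h_k(x)\,d\tilde\Pi\quad(k\text{ critical}),\qquad \zeta_k=\int_{u\ge0}z\,e^{(\theta-|k|)u}h_k(x)\,d\tilde\Pi\quad(k\text{ high}).$$

In both cases the critical and high families are independent. Set $Z_k=H_k$ for persistent $k$, and $Z_k=W^{1/\alpha}\zeta_k$ otherwise.

For high $k_1,\dots,k_j$ define

$$J_j(h_{k_1}\otimes\cdots\otimes h_{k_j})=\sum_\pi\ \prod_{\{i,i'\}\in\pi}\big(-\chi\mathbf 1_{k_i=k_{i'}}\big)\prod_{i\text{ unmatched}}\zeta_{k_i},\tag{2}$$

where $\pi$ runs over the partial matchings of $\{1,\dots,j\}$. For infinite variance this is just $\prod_i\zeta_{k_i}$. Lemma 9 extends $J_j$ to high kernels in $L^p$ by linearity and continuity in probability. On kernels of zero variables, that is, constants, $J_0$ and $U_t$ are the identity.

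### The theorem

Let $f$ be a symmetric kernel of $n$ variables, with Hermite coefficients $\hat f(k_1,\dots,k_n)$. For a tuple $\mathbf k=(k_1,\dots,k_l)$ of low indices with $0\le l\le n$, put $j=n-l$ and $h_{\mathbf k}=h_{k_1}\otimes\cdots\otimes h_{k_l}$. Define

$$f_{\mathbf k}=Q^{\otimes j}\int f(y,\cdot)\,h_{\mathbf k}(y)\,\varphi^{\otimes l}(dy),\qquad a_{\mathbf k}(t)=b(t)^j\prod_{i\le l}a_{k_i}(t).$$

If $f\ne0$, the set $\mathcal K=\{\mathbf k:f_{\mathbf k}\ne0\}$ is finite and nonempty. Put $a_f(t)=\max_{\mathbf k\in\mathcal K}a_{\mathbf k}(t)$.

*Stable convergence* means convergence in law jointly with every $\mathcal F_\infty$-measurable random variable.

**Theorem 1.** *Let $p>n\max(2,d)$, and let $f\in L^p(\varphi^{\otimes n})$ be symmetric and nonzero.*

*(a) Let $t\to\infty$ along a sequence on which each ratio $a_{\mathbf k}(t)/a_f(t)$, $\mathbf k\in\mathcal K$, has a limit $\rho_{\mathbf k}$. Then, stably,*

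$$\frac{U_t(f)}{a_f(t)}\longrightarrow\mathcal L(f)=\sum_{\mathbf k\in\mathcal K}\rho_{\mathbf k}\binom nl Z_{k_1}\cdots Z_{k_l}\,W^{j/\alpha}J_j(f_{\mathbf k}).$$

*(b) Conditionally on survival, $\mathcal L(f)$ has a Lebesgue density.*

*(c) The ratios converge as $t\to\infty$ through all reals, with $\rho_{\mathbf k}\in\{0,1\}$, if the attraction is normal, or $\theta\le1$, or $\theta$ is irrational. Under normal attraction, for large $t$,*

$$a_f(t)=t^{\nu/\alpha}e^{(n\lambda-\Delta)t},\qquad \Delta=\min\Big\{\sum_{i=1}^n\min(|k_i|,\theta):\hat f(k_1,\dots,k_n)\ne0\Big\},$$

*where $\nu$ is the largest number of indices with $|k_i|=\theta$ in a minimising tuple.*

Every sequence of times has a subsequence as in (a). So in all cases both $U_t(f)/a_f(t)$ and its reciprocal are asymptotically tight on survival. To obtain fluctuations about the mean, apply the theorem to $f-\varphi^{\otimes n}(f)$.

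**The prediction of Marks and Miłoś.** Assume normal attraction, which includes their offspring law, and let $f$ be canonical. Since $N_t\sim We^{\lambda t}$, Theorem 1 gives, on survival,

$$\begin{aligned}
N_t^{-n/\alpha}U_t(f)&\to J_n(f)&&(\theta<1),\\
(tN_t)^{-n/\alpha}U_t(f)&\to\sum_{|k_1|=\dots=|k_n|=1}\hat f(k_1,\dots,k_n)\,\zeta_{k_1}\cdots\zeta_{k_n}&&(\theta=1),\\
e^{-n(\lambda-1)t}U_t(f)&\to\sum_{|k_1|=\dots=|k_n|=1}\hat f(k_1,\dots,k_n)\,H_{k_1}\cdots H_{k_n}&&(\theta>1).
\end{aligned}$$

The last limit is $\mathcal F_\infty$-measurable, so that convergence holds in probability. For $\xi\in\{0,2\}$ these are the three limits of [1]. When one of the two sums vanishes, Theorem 1 supplies the correct smaller normalisation.

The statements in [1] also carry the coordinate $(N_t-e^{\lambda t}W)/\sqrt{N_t}$. It can be appended whenever $\mathbb E\xi^2<\infty$. Given $\mathcal F_t$ it is a normalised sum of $N_t$ independent copies of $1-W$, so it converges to an independent Gaussian.

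**Example.** Take $d=1$, normal attraction, and Gini's kernel $f(x,y)=|x-y|-2/\sqrt\pi$. Its Hermite expansion begins with

$$\pi^{-1/2}\big[(h_2(x)+h_2(y))/\sqrt2-xy\big].$$

The transition therefore occurs at $\theta=2$. For $\theta>2$,

$$e^{-(2\lambda-2)t}U_t(f)\to\pi^{-1/2}\big(\sqrt2\,WH_2-H_1^2\big)\quad\text{in probability}.$$

Here the first and second Hoeffding projections contribute at the same order, which cannot happen for i.i.d. samples. For this kernel [1] gives the limit $0$ whenever $\lambda\ge2$.

I do not claim that the threshold for $p$ is optimal. However, the $L^2$ condition of the i.i.d. theory is not enough.

**Proposition 2.** *If $d\ge2$ and $\mathbb E\xi^2<\infty$, there is a symmetric high kernel $g\in L^2(\varphi^{\otimes2})$ such that $(U_t(g)/b(t)^2)_{t\in\mathbb N}$ is not tight.*

## 3. Preliminaries

Constants $C$ may depend on the model and on fixed exponents, but never on time. Put

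$$\kappa=\lfloor\theta\rfloor+1,\qquad\delta=\kappa-\theta>0,\qquad\sigma(x)=\min(x,x^2).$$

Note that $\lambda-\theta=\lambda/\alpha$. Fix $\alpha'\in(1,\alpha)$ so close to $\alpha$ that $\alpha'(\lambda-|k|)>\lambda$ whenever $|k|<\theta$.

### Regular variation

We use Karamata's theorem, Potter's bounds and the uniform convergence theorem [11, Ch. 1].

For $z\ge1$, $\mathbb E\sigma((\xi+1)/z)$ is comparable to $G(z)$. Use Potter's bound for $y\le1$, and $\sigma(yx)\le y^2\sigma(x)$ for $y\ge1$. This gives

$$\mathbb E\,\sigma\big(y(\xi+1)/z\big)\le C(y^{\alpha'}+y^2)G(z),\qquad z^{-2}\le CG(z)\qquad(y\ge0,\ z\ge1).\tag{3}$$

As a function of $e^{\lambda t}$, $b(t)$ is regularly varying with index $1/\alpha$. So $b(s+u)/b(s)\to e^{\lambda u/\alpha}$ as $s\to\infty$, and for every $\varepsilon>0$,

$$C_\varepsilon^{-1}e^{(\lambda/\alpha-\varepsilon)u}\le b(s+u)/b(s)\le C_\varepsilon e^{(\lambda/\alpha+\varepsilon)u}\qquad(s,u\ge0).\tag{4}$$

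Put $\omega(s)=e^{-\lambda s}b(s)$. By (3) and (4), for $0\le r\le s$,

$$\omega(r)\le Ce^{-\theta r/2},\qquad\omega(r)\le Ce^{(\theta+\delta/2)(s-r)}\omega(s),\qquad e^{-\lambda s}\le C\omega(s)^2.\tag{5}$$

Suppose $I_*=\infty$. Then $\gamma(t)\to\infty$, and the bound $G(z)\le C_\varepsilon z^{-\alpha+\varepsilon}$ gives $\gamma(t)=e^{o(t)}$. The function

$$\eta_t(s)=e^{\lambda s}G\big(\gamma(t)e^{\lambda s/\alpha}\big)$$

is a probability density on $[0,t]$. For each $R$, we have $\eta_t(s')/\eta_t(s)\to1$ uniformly over $|s-s'|\le R$. Hence

$$\sup_{s\le t}\eta_t(s)\to0.\tag{6}$$

In all cases,

$$a_k(t)/b(t)\to\infty\quad\text{for every low }k.\tag{7}$$

For $|k|<\theta$ this follows from (4). For $|k|=\theta$ it suffices that $G(a_k(t))/G(b(t))\to0$. If $I_*=\infty$, this ratio is $\eta_t(t)$. If $I_*<\infty$, it is the integrand of $I_*$ at $t$, which is asymptotic to its own integral over $[t,t+1]$.

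### The semigroup

For $0<v<1$ let $w_v(x)=e^{v|x|^2/2}$. On functions of several variables, $T_u$ acts in every variable.

**Lemma 3.**

*(a) If $F\in L^q(\varphi^{\otimes m})$ with $q>1$, and $u>0$, then $T_uF$ is continuous and*
$$T_u|F|(x)\le(1-e^{-2u})^{-md/(2q)}\,\|F\|_q\prod_iw_{1/q}(x_i).$$

*(b) $T_uw_v\le(1-v)^{-d/2}w_v$.*

*(c) If $|h|\le w_v$ and $h$ is orthogonal to all polynomials of degree less than $l$, then $|T_uh|\le C_{v,l}\,e^{-lu}w_v$ for all $u\ge0$.*

*Proof.* In dimension $md$, the kernel of $T_u$ with respect to Gaussian measure is

$$(1-e^{-2u})^{-md/2}\exp\Big(\frac{|x|^2}2-\frac{|x-e^{-u}y|^2}{2(1-e^{-2u})}\Big).$$

Jensen's inequality gives the bound in (a), and dominated convergence gives continuity. Part (b) is a Gaussian integral.

For (c), fix $q\in(1,1/v)$, so that $\|h\|_q\le C$. By Nelson's hypercontractivity theorem [12, Ch. 5], some $T_{u_0}$ is a contraction both from $L^q$ to $L^2$ and from $L^2$ to $L^{1/v}$. Using the spectral bound in $L^2$ between these two steps gives $\|T_{u-1}h\|_{1/v}\le Ce^{-lu}$ for $u\ge2u_0+1$. Now apply (a) at time $1$. For smaller $u$, use (b). ∎

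For $\mathbf v=(v_1,\dots,v_m)$ with $v_i>0$ and $\sum v_i<1$, put

$$|F|_{\mathbf v}=\sup_x|F(x)|\Big/\prod_iw_{v_i}(x_i).$$

Suppose $F$ is continuous, $|F|_{\mathbf v}<\infty$, and $F$ is high in the variables of a set $S$. By continuity, the defining orthogonality holds for every value of the other variables. Applying Lemma 3(b,c) one variable at a time gives

$$|T_uF|_{\mathbf v}\le Ce^{-\kappa|S|u}|F|_{\mathbf v}.\tag{8}$$

For $B\subset\{1,\dots,m\}$, let $F_B$ be $F$ with the variables in $B$ identified. It is high in $S\setminus B$. If the merged variable is given the weight $\sum_{i\in B}v_i$, the norm of $F_B$ is at most $|F|_{\mathbf v}$.

## 4. A uniform bound

**Proposition 4.** *Let $p>n\max(2,d)$ and $\varepsilon>0$. There is $R$ such that, for all $t\ge1$ and all $g\in L^p(\varphi^{\otimes n})$ that are high in a set $S$ of variables,*

$$\mathbb P\big(|U_t(g)|>R\,\|g\|_p\,e^{n\lambda t}\omega(t)^{|S|}\big)\le\varepsilon.$$

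Thus a high variable costs a factor $b(t)$, and any other variable costs $e^{\lambda t}$.

**Truncation.** Fix $t\ge1$ and $K\ge1$. For $0\le s\le t$ put

$$D(s)=1+\min(s,t-s),\qquad\ell(s)=K\,D(s)\,b(s).$$

In the truncated system, a particle dying at time $s$ leaves $\xi\mathbf 1_{\xi\le\ell(s)}$ children. Write $\bar U$ for its U-statistics. By (3), the naturally coupled systems differ before time $t$ with probability at most

$$\beta\int_0^te^{\lambda s}\,\mathbb P(\xi>\ell(s))\,ds\le C\int_0^t(KD(s))^{-\alpha'}ds\le C_0K^{-\alpha'},\tag{9}$$

where $C_0$ depends on neither $t$ nor $K$. In the rest of this section, constants may depend on $K$.

The truncated growth rate $\bar\lambda(s)=\beta(\mathbb E[\xi;\xi\le\ell(s)]-1)$ is at most $\lambda$. Put $\Lambda(r,s)=\int_r^s\bar\lambda$. For $j\ge2$, (3) gives

$$\mu_j(s):=\beta\,\mathbb E\big[\xi(\xi-1)\cdots(\xi-j+1);\,\xi\le\ell(s)\big]\le\beta\ell(s)^j\,\mathbb E\sigma(\xi/\ell(s))\le Ce^{(j-1)\lambda s}\omega(s)^jD(s)^j.\tag{10}$$

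**A moment identity.** For nonnegative $F$ of $m$ variables and $s\le t$,

$$\mathbb E\bar U_s(F)=\mathbf 1_{m=1}\,e^{\Lambda(0,s)}T_sF(x_0)+\sum_{|B|\ge2}\int_0^s\mu_{|B|}(r)\,e^{m\Lambda(r,s)}\,\mathbb E\bar U_r\big((T_{s-r}F)_B\big)\,dr.\tag{11}$$

To see this, classify the tuples present just after a branching event by the set $B$ of places occupied by the newborn particles. Let $L$ be the generator of the motion in all $m$ variables. The generator of the system at time $r$ then sends $\bar U(F)$ to

$$\bar U\big(LF+m\bar\lambda(r)F\big)+\sum_{|B|\ge2}\mu_{|B|}(r)\,\bar U(F_B).$$

For $F\in C_c^\infty$, apply Dynkin's formula to $r\mapsto e^{m\Lambda(r,s)}\bar U_r(T_{s-r}F)$. This is legitimate because offspring numbers are bounded on $[0,t]$, so the population has all moments. Both sides of (11) are integrals of $F$ against finite measures. The identity therefore extends to nonnegative Borel $F$, and to signed $F$ whenever it is finite for $|F|$.

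**Lemma 5.** *If $F$ is a continuous function of $m$ variables that is high in $S$, then for $0\le s\le t$,*

$$|\mathbb E\bar U_s(F)|\le C\,|F|_{\mathbf v}\,e^{m\lambda s}\,\omega(s)^{|S|}\,D(s)^{m^2}.$$

*Proof.* We use induction on $m$. The case $m=1$ follows from (11), (8) and (5).

Let $m\ge2$ and write $u=s-r$. The function $(T_uF)_B$ has $m-|B|+1$ variables and is high in $S\setminus B$. By (10), the induction hypothesis and $m+(m-1)^2\le m^2$, the integrand in (11) is at most

$$C\,|T_uF|_{\mathbf v}\,e^{m\lambda s}\,\omega(r)^{|S\cup B|}\,D(r)^{m^2}\tag{12}$$

in absolute value.

If $S=\emptyset$, use $\omega(r)^{|B|}\le Ce^{-\theta r}$ and $D(r)\le1+r$. Then (12) is at most

$$C|F|_{\mathbf v}\,e^{m\lambda s}\cdot e^{-\theta r}(1+r)^{m^2}.$$

If $S\ne\emptyset$, use (8), (5), the boundedness of $\omega$, and $D(r)\le D(s)(1+u)$. Then (12) is at most

$$C|F|_{\mathbf v}\,e^{m\lambda s}\omega(s)^{|S|}D(s)^{m^2}\cdot e^{-\delta u/2}(1+u)^{m^2}.$$

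In each case the last factor has a bounded integral over $r\in[0,s]$. ∎

*Proof of Proposition 4.* We have $\bar U_t(g)^2=\sum_\pi\bar U_t(F_\pi)$. Here $\pi$ runs over the partial matchings between the variables of two copies of $g$, and $F_\pi$ is $g\otimes g$ with matched variables identified. It has $m=2n-|\pi|$ variables. It is high in the set $S_\pi$ of unmatched variables from the two copies of $S$, and $|S_\pi|+2|\pi|\ge2|S|$.

Give unmatched variables the weight $1/p$ and matched variables the weight $2/p$. The weights sum to $2n/p<1$. The Cauchy–Schwarz inequality and Lemma 3(a), applied to $g^2\in L^{p/2}$, give

$$\big|\,T_u|F_\pi|\,\big|_{\mathbf v}\le(1-e^{-2u})^{-nd/p}\|g\|_p^2.$$

For $u\ge1$, also apply (8) to $T_1F_\pi$. We obtain

$$|T_uF_\pi|_{\mathbf v}\le C\|g\|_p^2\,(1+u^{-nd/p})\,e^{-\kappa|S_\pi|u}\qquad(u>0).$$

Now use (11) with $s=t$. Its right side involves only the continuous functions $T_uF_\pi$, so Lemma 5 again gives (12). The two estimates following (12) acquire the factor $1+u^{-nd/p}$. Their integrals stay bounded because $nd/p<1$. The same computation for $|F_\pi|$ justifies using (11) for the signed function. Since $D(t)=1$,

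$$|\mathbb E\bar U_t(F_\pi)|\le C\|g\|_p^2\,e^{(2n-|\pi|)\lambda t}\omega(t)^{|S_\pi|}\le C\|g\|_p^2\,e^{2n\lambda t}\omega(t)^{2|S|},$$

where the last step uses $e^{-\lambda t}\le C\omega(t)^2$. Choose $K$ so that (9) is at most $\varepsilon/2$, and apply Chebyshev's inequality to $\bar U_t(g)$. ∎

## 5. Linear statistics

Write $w=w_{1/4}$. The first lemma uses the fractional moment argument of [4].

**Lemma 6.** *If $|k|<\theta$, then $M_k$ converges a.s. and in $L^1$. Moreover,*

$$\epsilon(s):=\sup_{|\Phi|\le w}\mathbb E\big|e^{-\lambda s}\langle X_s,\Phi\rangle-W\varphi(\Phi)\big|$$

*is bounded and tends to $0$.*

*Proof.* Since $\mathbb E\xi^{\alpha'}<\infty$, we have $\mathbb EN_u^{\alpha'}<\infty$ [9, III.6]. Given the genealogy, each particle has the law of the motion. So for $|\Phi|\le w$ and a system started at $x$,

$$\mathbb E_x|\langle X_u,\Phi\rangle|^{\alpha'}\le\mathbb EN_u^{\alpha'}\;T_u(w^{\alpha'})(x)\le C_uw_{1/2}(x).$$

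The von Bahr–Esseen inequality [13] states that $\mathbb E|\sum V_i|^{\alpha'}\le2\sum\mathbb E|V_i|^{\alpha'}$ for independent centred $V_i$. Applying it conditionally on $\mathcal F_s$ gives

$$\mathbb E\big|\langle X_{s+u},\Phi\rangle-e^{\lambda u}\langle X_s,T_u\Phi\rangle\big|^{\alpha'}\le C_ue^{\lambda s}.\tag{13}$$

In particular $\|M_k(s+1)-M_k(s)\|_{L^{\alpha'}(\mathbb P)}\le Ce^{-(\lambda-|k|-\lambda/\alpha')s}$. This is summable over integers $s$, which proves the first claim.

Lemma 3(c) gives $|T_u\Phi-\varphi(\Phi)|\le Ce^{-u}w$. Together with (13) and the convergence of $M_0$, this yields $\limsup_s\epsilon(s+u)\le Ce^{-u}$ for every $u$. Boundedness follows from Lemma 3(b). ∎

For a smooth real function $g$, define

$$\Psi g=\psi(g)-|\nabla g|^2,\qquad\Psi_*g=\psi_*(g)-\chi|\nabla g|^2,\qquad\bar\Psi g=\mathbb E\sigma\big((\xi+1)|g|\big)+|\nabla g|^2.$$

Then $\operatorname{Re}\Psi g\le0$ and $|\Psi g|\le C\bar\Psi g$. The function $\mathsf e(x)=e^{ix}-1-ix$ satisfies $\mathsf e(x+y)-\mathsf e(x)-\mathsf e(y)=(e^{ix}-1)(e^{iy}-1)$. By Cauchy–Schwarz,

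$$|\Psi(g+g')-\Psi g-\Psi g'|\le C\sqrt{\bar\Psi g\;\bar\Psi g'}.\tag{14}$$

Let $g_s$ be a finite real linear combination of the functions $e^{-(\lambda-|k|)s}h_k$. Then $(\partial_s+L+\lambda)g_s=0$. By Itô's formula,

$$e^{iY_s-A_s}\ \text{ is a local martingale, where }\ Y_s=\langle X_s,g_s\rangle,\quad A_s=\int_0^s\langle X_r,\Psi g_r\rangle\,dr.\tag{15}$$

**Lemma 7.** *If $|k|=\theta$ and $I_*<\infty$, then $M_k$ converges a.s.*

*Proof.* Take $g_s=ye^{-\lambda s/\alpha}h_k$ in (15). By (3),

$$\mathbb E\int_0^\infty\langle X_s,|\Psi g_s|\rangle\,ds\le C_yI_*<\infty,$$

so $A_s$ converges a.s. The local martingale, stopped when $|A|$ reaches any given level, is bounded and hence converges. Thus $e^{iyM_k(s)}$ converges a.s. for each $y$. By Fubini's theorem, almost surely it converges for almost every $y$. The Riemann–Lebesgue lemma then shows that $M_k$ is bounded. Any two limit points $x,x'$ satisfy $e^{iy(x-x')}=1$ for almost every $y$, so they coincide. ∎

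**Proposition 8.** *Jointly for any finite set of indices, $\langle X_t,h_k\rangle/a_k(t)\to Z_k$ stably.*

*Proof.* The persistent coordinates converge a.s., so consider finitely many real coefficients $c_k$ with $k$ critical or high. Put

$$q=\sum_{k\text{ critical}}c_kh_k,\qquad r_u=\sum_{k\text{ high}}c_ke^{(\theta-|k|)u}h_k,\qquad\Theta=\varphi(\Psi_*q)+\int_0^\infty\varphi(\Psi_*r_u)\,du.$$

By the definition of $\zeta$, we have $\mathbb E[\exp(i\sum c_kZ_k)\mid\mathcal F_\infty]=e^{\Theta W}$. For $\alpha=2$ this uses $\varphi(\nabla h_k\cdot\nabla h_{k'})=|k|\mathbf 1_{k=k'}$.

For each $t$, apply (15) on $[0,t]$ with $g_s=g_s^{\rm c}+g_s^{\rm h}$, where

$$g_s^{\rm c}=\frac{q}{\gamma(t)e^{\lambda s/\alpha}},\qquad g_s^{\rm h}=\frac{y_{s,t}\,r_{t-s}}{b(s)},\qquad y_{s,t}=\frac{e^{\lambda(t-s)/\alpha}\,b(s)}{b(t)}.$$

Then $Y_t=\sum c_k\langle X_t,h_k\rangle/a_k(t)$. If there are no critical indices, omit all terms involving $q$ or $\eta_t$.

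*Step 1: $A_t\to\Theta W$ in $L^1$.* By (4), $y_{s,t}\le Ce^{\delta(t-s)/2}$. Also $y_{t-u,t}\to1$ for fixed $u$. By (3), for large $t$,

$$e^{\lambda s}\bar\Psi g_s^{\rm c}\le C\eta_t(s)\,w,\qquad e^{\lambda s}\bar\Psi g_s^{\rm h}\le Ce^{-\delta(t-s)/2}\,w.\tag{16}$$

So (14), Lemma 6 and (6) give

$$\mathbb E\Big|A_t-W\int_0^te^{\lambda s}\varphi(\Psi g_s)\,ds\Big|\le C\int_0^t\big(\eta_t(s)+e^{-\delta(t-s)/2}\big)\epsilon(s)\,ds\to0.$$

By (14) and (16), replacing $\Psi g_s$ by $\Psi g_s^{\rm c}+\Psi g_s^{\rm h}$ changes the deterministic integral by at most $C\sup_s\eta_t(s)^{1/2}$, which tends to $0$.

Put $z_s=\gamma(t)e^{\lambda s/\alpha}$, which tends to infinity uniformly in $s$. By (1) and dominated convergence,

$$\int_0^te^{\lambda s}\varphi(\Psi g_s^{\rm c})\,ds=\int_0^t\eta_t(s)\,\frac{\varphi(\Psi(q/z_s))}{G(z_s)}\,ds\to\varphi(\Psi_*q).$$

For the high part, substitute $u=t-s$ and recall that $e^{\lambda s}=1/G(b(s))$. By (1) and (16), its integral tends to $\int_0^\infty\varphi(\Psi_*r_u)\,du$. This proves Step 1.

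*Step 2: the characteristic function.* For fixed $s$, both $Y_s$ and $A_s$ tend to $0$ in probability as $t\to\infty$. Choose $s_t\le t$ tending to infinity so slowly that $Y_{s_t},A_{s_t}\to0$ in probability.

Let $V$ be bounded and $\mathcal F_{s_0}$-measurable for some $s_0$. Fix $R>0$ and put $V_t=V\mathbf 1\{M_0(s_t)\le R\}$. Let $\tau$ be the first time $s\ge s_t$ at which the continuous nondecreasing process $-\operatorname{Re}(A_s-A_{s_t})$ reaches $|\Theta|R+1$, capped at $t$. For large $t$, optional stopping gives

$$\mathbb E\Big[V_t\,e^{\Theta M_0(s_t)}\,e^{i(Y_\tau-Y_{s_t})-(A_\tau-A_{s_t})}\Big]=\mathbb E\big[V_t\,e^{\Theta M_0(s_t)}\big].$$

The integrands are bounded uniformly in $t$. By Step 1, $A_t-A_{s_t}-\Theta M_0(s_t)\to0$ in probability. Hence $\mathbb P(\tau<t,\ M_0(s_t)\le R)\to0$, and the left side equals $\mathbb E[V_te^{iY_t}]+o(1)$.

Since $\mathbb P(M_0(s_t)>R)\le1/R$, letting $t\to\infty$ and then $R\to\infty$ gives $\mathbb E[Ve^{iY_t}]\to\mathbb E[Ve^{\Theta W}]$. Approximation in $L^1$ extends this to all bounded $\mathcal F_\infty$-measurable $V$. ∎

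## 6. Proof of Theorem 1(a) and (c)

Put $p_0=n\max(2,d)$.

**Lemma 9.** *Let $p>p_0$ and $j\le n$. The map $J_j$ extends uniquely to a linear map on high kernels in $L^p$ that is continuous in probability. For such kernels,*

$$U_t(g)/b(t)^j\to W^{j/\alpha}J_j(g)\quad\text{stably}.$$

*The convergence is joint over finitely many kernels, and joint with Proposition 8.*

*Proof.* Möbius inversion over the partitions $\mathcal P$ of $\{1,\dots,j\}$ gives

$$U_t(h_{k_1}\otimes\cdots\otimes h_{k_j})=\sum_{\mathcal P}\prod_{B\in\mathcal P}(-1)^{|B|-1}(|B|-1)!\,\Big\langle X_t,\prod_{i\in B}h_{k_i}\Big\rangle.$$

Divide the factor of each block $B$ by $b(t)^{|B|}$. Singletons converge by Proposition 8. Since $e^{\lambda t}/b(t)^2\to\chi$, Lemma 6 shows that the factor of a pair $\{i,i'\}$ tends in probability to $-\chi W\mathbf 1_{k_i=k_{i'}}$. The factors of larger blocks tend to $0$. As $\chi\ne0$ only when $\alpha=2$, this proves the convergence for high polynomials.

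High polynomials are dense among high kernels, because polynomials are dense in $L^p$ and $Q^{\otimes j}$ is bounded. For a high polynomial $g$, passing to the limit in Proposition 4 gives

$$\mathbb P\big(W^{j/\alpha}|J_j(g)|>R\|g\|_p\big)\le\varepsilon.$$

The variable $W$ is independent of $J_j(g)$, and $\mathbb P(W\ge1)>0$. Therefore

$$\mathbb P\big(|J_j(g)|>R\|g\|_p\big)\le\varepsilon/\mathbb P(W\ge1).$$

So $J_j$ is continuous in probability and extends uniquely. Finally, approximate a general $g$ by high polynomials. By Proposition 4, the error in $U_t(g)/b(t)^j$ tends to $0$ in probability uniformly in $t\ge1$. The joint stable convergence therefore passes to $g$. ∎

**Lemma 10.** *Let $\mathbf k=(k_1,\dots,k_l)$ be low. Let $g$ be a kernel of $j\le n-l$ variables that is high in $S$ and lies in $L^p$ for some $p>p_0$. Define the size of $h_{\mathbf k}\otimes g$ to be*

$$\mathsf s_t=b(t)^{|S|}\,e^{(j-|S|)\lambda t}\prod_{i\le l}a_{k_i}(t).$$

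*Then*

$$U_t(h_{\mathbf k}\otimes g)=U_t(g)\prod_{i\le l}\langle X_t,h_{k_i}\rangle+o_{\mathbb P}(\mathsf s_t)=O_{\mathbb P}(\mathsf s_t).$$

*Proof.* The second equality follows from the first by Propositions 4 and 8. We prove the first by induction on $l$. The case $l=0$ is trivial.

With $F=h_{k_2}\otimes\cdots\otimes h_{k_l}\otimes g$, we have

$$U_t(h_{k_1}\otimes F)=\langle X_t,h_{k_1}\rangle\,U_t(F)-\sum_iU_t\big(h_{k_1}(x_i)F\big),$$

where $i$ runs over the variables of $F$. The induction hypothesis handles the first term.

In the $i$-th remaining term, absorb the factor $h_{k_1}(x_i)$ into $g$, together with the other Hermite factor in $x_i$ if there is one. Treat $x_i$ as a variable that is not high. By Hölder's inequality the new $g$ lies in $L^{p'}$ for some $p'>p_0$, and fewer than $l$ low factors remain. So the induction hypothesis bounds this term by its size.

That size is obtained from $\mathsf s_t$ by replacing two factors with the single factor $e^{\lambda t}$. One of them is $a_{k_1}(t)$, and the other is at least $b(t)/C$. By (5) and (7),

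$$e^{\lambda t}\le Cb(t)^2=o\big(a_{k_1}(t)\,b(t)\big).$$

The term is therefore $o_{\mathbb P}(\mathsf s_t)$. ∎

*Proof of (a).* Expand $f=(P+Q)^{\otimes n}f$ and use symmetry:

$$U_t(f)=\sum_{\mathbf k\in\mathcal K}\binom nl\,U_t(h_{\mathbf k}\otimes f_{\mathbf k}).$$

Each $f_{\mathbf k}$ is high and lies in $L^p$. By Lemmas 9 and 10, jointly and stably,

$$U_t(h_{\mathbf k}\otimes f_{\mathbf k})/a_{\mathbf k}(t)\to Z_{k_1}\cdots Z_{k_l}\,W^{j/\alpha}J_j(f_{\mathbf k}).$$

Multiply by $\binom nl a_{\mathbf k}(t)/a_f(t)$ and sum. ∎

*Proof of (c).* Under normal attraction, $a_k(t)=e^{(\lambda-\min(|k|,\theta))t}$, with an extra factor $t^{1/\alpha}$ when $|k|=\theta$. Also, $f_{\mathbf k}\ne0$ exactly when $\mathbf k$ can be completed by high indices to a tuple with $\hat f\ne0$. This gives the formula for $a_f$ and shows that each ratio tends to $0$ or $1$.

In general $t^{-1}\log a_{\mathbf k}(t)\to n\lambda-\sum_i|k_i|-j\theta$, so we need only compare tuples with the same rate. If $\theta<1$ or $\theta$ is irrational, the rate determines both $j$ and $\sum_i|k_i|$, and hence the function $a_{\mathbf k}$. If $\theta=1$, the rate determines the number of zero indices. By (7), the remaining scales are then strictly ordered by the number of indices of degree one. ∎

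## 7. Absolute continuity: proof of Theorem 1(b)

We use the following fact.

**(F)** *A polynomial map between Euclidean spaces whose differential is onto at one point sends absolutely continuous measures to absolutely continuous measures.*

Indeed, some maximal minor of the differential is a nonzero polynomial. So the map is a submersion off a closed null set.

**Proposition 11.** *Conditionally on survival, $(Z_k)_{k\text{ low}}$ has a joint density.*

*Proof.* The vector of critical $\zeta_k$ is independent of the system and has a density. For $\alpha=2$ this is clear. For $\alpha<2$, its characteristic function has modulus $\exp(-c'\|\sum c_kh_k\|_\alpha^\alpha)$ with $c'>0$, which is integrable. So it suffices to treat $(H_k)_{k\text{ persistent}}$.

First, $W=e^{-\lambda\tau}W'$, where $\tau$ is the exponential lifetime of the first particle and $W'$ is independent of $\tau$. Hence $W$ has a density on $(0,\infty)$.

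Let $m$ be the largest persistent degree. We may assume $m\ge1$. Let $\mathcal A$ be the algebra of real polynomials in $a=(a_1,\dots,a_d)$ modulo terms of degree greater than $m$. Let $\mathcal I$ be the ideal of elements with zero constant term, and let $M=\dim\mathcal I$. The generating function of the Hermite polynomials gives, in $\mathcal A$,

$$\mathbf H(a):=\sum_{|k|\le m}H_k\frac{a^k}{\sqrt{k!}}=\lim_{t\to\infty}e^{-\lambda t}\sum_{i\le N_t}\exp\Big(e^t\,a\cdot X_t(i)-\tfrac12e^{2t}|a|^2\Big).$$

A system started at $x$ is a system started at $0$ with all positions at time $u$ shifted by $e^{-u}x$. So the branching property at a time $s>0$ gives

$$e^{\lambda s}\mathbf H(e^{-s}a)=\sum_{i\le N_s}e^{a\cdot X_s(i)}\,\mathbf H^{(i)}(a).\tag{17}$$

Here the $\mathbf H^{(i)}$ are independent copies of $\mathbf H$ for a system started at $0$, and are independent of $\mathcal F_s$.

Condition on the genealogy up to time $s$ and on all the $\mathbf H^{(i)}$. This fixes the constant term of (17), and hence $W$. The positions $x_i=X_s(i)$ still have a joint density. The $\mathcal I$-component of (17) is a polynomial map $\Gamma$ of these positions, with

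$$\partial\Gamma/\partial x_{i,l}=a_l\,e^{a\cdot x_i}\,\mathbf H^{(i)}(a).$$

The elements $e^{a\cdot x}$, $x\in\mathbb R^d$, span $\mathcal A$. If $\mathbf H^{(i)}(0)>0$, then $\mathbf H^{(i)}$ is invertible in $\mathcal A$. For such $i$, the displayed vectors therefore span $\mathcal I$ as $x_i$ and $l$ vary.

Let $E_s$ be the event that $\mathbf H^{(i)}(0)>0$ for at least $M$ indices $i$. On $E_s$, go through $M$ such indices in turn. For each, choose $x_i$ and $l$ so that the partial derivative lies outside the span of those already chosen. This produces a point at which the differential of $\Gamma$ is onto.

By (F), on $E_s$ the conditional law of $(H_k)_{1\le|k|\le m}$ is absolutely continuous. Since $W$ has a density on $(0,\infty)$, Fubini's theorem shows that the law of $(H_k)_{|k|\le m}$ restricted to $E_s$ is absolutely continuous.

Finally, $N_s\to\infty$ on survival, and the events $\{\mathbf H^{(i)}(0)>0\}$ are independent with a fixed positive probability. So $\mathbb P(\{W>0\}\setminus E_s)\to0$. ∎

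**Proposition 12.** *Let $1\le j\le n$. For $0\le i\le j$ let $g_i\in L^p$ be a symmetric high kernel of $i$ variables, and suppose $g_j\ne0$. Then $Y=\sum_{i\le j}J_i(g_i)$ has a density.*

*Proof.* Choose symmetric high polynomials $g_i^{(m)}\to g_i$ in $L^p$ such that $Y_m=\sum_iJ_i(g_i^{(m)})\to Y$ almost surely.

In each case below we find a $\sigma$-field $\mathcal G$, an event $E\in\mathcal G$, and a random vector $z$ that has a density and is independent of $\mathcal G$. They have the property that, on $E$, $Y_m=R_m(z)$ for a polynomial $R_m$ of degree at most $j$ with $\mathcal G$-measurable coefficients.

By Fubini's theorem, almost surely on $E$ the polynomials $R_m$ converge on a set of positive Lebesgue measure. Evaluations at the points of such a set span the dual of the space of polynomials of degree at most $j$. So the coefficients converge, and $Y=R(z)$ on $E$, where $R=\lim R_m$. By (F), it suffices to show that $R$ is a.s. nonconstant on $E$, and that $\mathbb P(E)$ can be made arbitrarily close to $1$.

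*Case $\alpha=2$.* Choose $(k_1,\dots,k_j)$ with $\hat g_j(k_1,\dots,k_j)\ne0$. Let $z$ list the distinct variables among the $\zeta_{k_i}$. Let $\mathcal G$ be generated by the other $\zeta_k$, and let $E$ be the whole space. By (2), the coefficient of $\zeta_{k_1}\cdots\zeta_{k_j}$ in $R_m$ is $\hat g_j^{(m)}(k_1,\dots,k_j)$ times the number of distinct rearrangements of the tuple. Its limit is nonzero.

*Case $\alpha<2$.* Fix $\varepsilon>0$. Realise the points of $\Pi$ in $(0,1)\times\mathbb R^d\times(\varepsilon,\infty)$ as the first $N$ terms of an i.i.d. sequence $(u_i,x_i,z_i)$ with independent components, where $N$ is an independent Poisson variable. Let $z=(z_1,\dots,z_j)$, let $\mathcal G$ be generated by all the remaining randomness, and let $E=\{N\ge j\}$. Then $\mathbb P(E)\to1$ as $\varepsilon\to0$.

On $E$, for every high $k$,

$$\zeta_k=\zeta_k'+\sum_{i\le j}z_i\,e^{\theta u_i}\,T_{u_i}h_k(x_i),$$

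where $\zeta'_k$ is $\mathcal G$-measurable. So the coefficient of $z_1\cdots z_j$ in $R_m$ is

$$j!\;e^{\theta(u_1+\dots+u_j)}\,(T_{u_1}\otimes\cdots\otimes T_{u_j})\,g_j^{(m)}(x_1,\dots,x_j).$$

By the kernel formula in the proof of Lemma 3, this converges to the same expression with $g_j$.

For positive $u_i$, the function $(T_{u_1}\otimes\cdots\otimes T_{u_j})g_j$ is real analytic, being a rescaled Gaussian convolution. It is not identically zero, because its Hermite coefficients are nonzero multiples of those of $g_j$. So it vanishes only on a null set, and the limiting coefficient is a.s. nonzero. ∎

*Proof of Theorem 1(b).* At least one $\rho_{\mathbf k}$ equals $1$. Let $l$ be the smallest length of a tuple in $\mathcal K$ with $\rho_{\mathbf k}>0$, and put $j=n-l$. Consider

$$\mathsf F(Z)=\sum_{\mathbf k\in\mathcal K\text{ of length }l}\rho_{\mathbf k}\,Z_{k_1}\cdots Z_{k_l}\,f_{\mathbf k}.$$

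This is a polynomial in $Z=(Z_k)_{k\text{ low}}$ with values in a finite-dimensional space of symmetric high kernels. Both $\rho_{\mathbf k}$ and $f_{\mathbf k}$ are invariant under permutations of $\mathbf k$. Terms with the same monomial therefore cannot cancel, so $\mathsf F$ is a nonzero polynomial.

If $j=0$, then $\mathcal L(f)=\mathsf F(Z)$ is a nonzero real homogeneous polynomial of degree $n\ge1$. Proposition 11 and (F) give the claim.

If $j\ge1$, Proposition 11 gives $\mathsf F(Z)\ne0$ a.s. on survival. Condition on $Z$, which contains $W=Z_0$ and is independent of the high $\zeta_k$. Then $\mathcal L(f)$ has the form in Proposition 12, with $g_j=\binom nlW^{j/\alpha}\mathsf F(Z)\ne0$. Its conditional law has a density, and hence so does its law given survival. ∎

## 8. Proof of Proposition 2

Here $b(t)^2=e^{\lambda t}$. Let $\mathcal H$ be the Hilbert space of symmetric high kernels in $L^2(\varphi^{\otimes2})$. Each map $g\mapsto e^{-\lambda t}U_t(g)$ is continuous in probability on $\mathcal H$. Indeed, given the genealogy, $U_t(g)$ is a finite sum of evaluations of $g$ at points with absolutely continuous laws.

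Suppose $(e^{-\lambda t}U_t(g))_{t\in\mathbb N}$ were tight for every $g\in\mathcal H$. By the Banach–Steinhaus theorem [14, Theorem 2.6], a pointwise bounded family of continuous linear maps from a Banach space into a topological vector space is equicontinuous. So the tightness would be uniform over the unit ball of $\mathcal H$. By Lemma 9 and the independence of $W$ and $\zeta$, the family of $J_2(g)$, with $g$ a polynomial in that ball, would be tight.

Take finite sums $g=\sum_{k\text{ high}}c_k\,h_k\otimes h_k$ with $\sum c_k^2\le1$. Then $J_2(g)=\sum c_k(\zeta_k^2-1)$ has uniformly bounded variance, and

$$\mathbb EJ_2(g)=(c+\lambda)\sum_k\frac{c_k}{2|k|-\lambda}.$$

For $d\ge2$ we have $\sum_{k\text{ high}}|k|^{-2}=\infty$, so these means are unbounded. This contradicts tightness. ∎
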